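\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Roman{theoremintro}}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title[The largest Goldie rank]{The largest Goldie rank of a primitive quotient of $U(\mathfrak{sl}_n)$ with trivial central character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the growth rate of the largest Goldie rank of a primitive quotient of $U(\mathfrak{sl}_n)$ with trivial central character. This rank is at most $3^{n^2/6}$, and the exponent is correct up to $O(n\log^2n)$. Ideals of nearly maximal rank belong to nilpotent orbits in which almost all Jordan blocks have size three. We also give a variational formula for the growth rate along any sequence of orbits with bounded Jordan blocks and a limit shape.
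\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A primitive quotient $U(\g)/I$ of the enveloping algebra of a complex semisimple Lie algebra has a ring of fractions, which is a matrix ring over a skew field. The size $\rk(I)$ of these matrices is the \emph{Goldie rank}. If $I$ is the annihilator of a finite-dimensional simple module, then $\rk(I)$ is the dimension of that module. For $\g=\mathfrak{sl}_n$ every Goldie rank is a dimension, namely that of a simple module over a finite $W$-algebra (\cite{Pr}, \cite{Br}).

Each central character carries only finitely many primitive ideals. Joseph \cite{J1} showed that their Goldie ranks are given by polynomials in the central character. This describes their growth when $\g$ is fixed and the central character varies. In type $A$ the polynomials are known exactly (\cite{J2}, \cite{Br}), and so are the ideals of Goldie rank one (\cite{Mo}). For other types see \cite{LP}.

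Here we fix the central character and let the Lie algebra grow. Let $G(n)$ be the largest Goldie rank of a primitive ideal of $U(\mathfrak{sl}_n)$ with the central character of the trivial module. \emph{How large is $G(n)$?} The corresponding question for simple modules over symmetric groups was answered in \cite{LS} and \cite{VK}, and for Kronecker and Littlewood--Richardson coefficients in \cite{PPY}. We are not aware of earlier work on the growth of $G(n)$. The exact formula for Goldie ranks is an alternating sum of Weyl dimensions weighted by Kazhdan--Lusztig polynomials, and it does not show how much cancellation takes place. Our main result is the following.

\begin{theoremintro}[Largest Goldie rank]\label{thmI}
There is a constant $C$ such that for all $n\geq 2$
\[
3^{\,n^2/6-Cn\log^2n}\;\leq\;G(n)\;\leq\;3^{\,n^2/6}.
\]
\end{theoremintro}

The associated variety of a primitive ideal is the closure of a nilpotent orbit. The number three can be seen in this orbit.

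\begin{theoremintro}\label{thmII}
Let $I_n\subset U(\mathfrak{sl}_n)$ be primitive ideals with trivial central character such that $\rk(I_n)=3^{\,n^2/6-o(n^2)}$. Then the nilpotent orbit of $I_n$ has $n/3-o(n)$ Jordan blocks of size three.
\end{theoremintro}

One can also prescribe the orbit. For a partition $\mu$ of $n$ let $\mathbb{O}_\mu$ be the nilpotent orbit which has $\mu_j$ Jordan blocks of size at least $j$, for each $j$. Define $G(\mu)$ like $G(n)$, using only ideals with associated variety $\overline{\mathbb{O}}_\mu$. For a measure $\nu$ on $[0,1]$ with bounded density and mass $m\geq0$ set
\begin{equation}\label{eqPhi}
\Phi(\nu)=\iint\log|s-t|\,d\nu(s)\,d\nu(t)-m^2\big(\log m-\tfrac32\big).
\end{equation}
Given $m_1\geq\dots\geq m_k\geq0$ with sum $1$, let $F(m_1,\dots,m_k)$ be the maximum of $\sum_j\Phi(\nu_j)$ over all decompositions of Lebesgue measure on $[0,1]$ into non-negative measures $\nu_j$ of mass $m_j$.

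\begin{theoremintro}\label{thmIII}
Fix $k$. Let $\mu^{(n)}$ be partitions of $n$ with at most $k$ parts such that $\mu^{(n)}_j/n\to m_j$ for all $j$. Then
\[
\lim_{n\to\infty}n^{-2}\log G(\mu^{(n)})=\tfrac12F(m_1,\dots,m_k).
\]
If all $m_j$ equal $1/k$, this limit is $(\log k)/2k$.
\end{theoremintro}

Our starting point is the formula of Joseph and Brundan. It bounds each Goldie rank by the dimension of a simple module over a Levi subalgebra, that is, by the dimension of a standard module in the sense of \cite{BK}. Maximizing these dimensions is a problem about logarithmic energy, as in \cite{LS} and \cite{VK}.

The lower bounds require a passage from a parabolic Verma module to one of its simple subquotients. We do this without estimating composition multiplicities. After averaging over a small Young subgroup, one particular Goldie rank polynomial agrees with a Weyl dimension polynomial. It is therefore large at some weight close to $\rho$, although that weight need not be dominant. Hadamard's three circles theorem and the positivity of Goldie rank polynomials then show that it is large at $\rho$ itself.
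\smallskip

\noindent{\bf Structure of the paper.}
Section~\ref{s2} collects the properties of Goldie rank polynomials that we need. Section~\ref{s3} solves the extremal problem for Weyl dimensions. Section~\ref{s4} contains the passage to simple modules. The three theorems are proved in Section~\ref{s5}.
\smallskip

\noindent{\bf Conventions.}
We work with $\g=\mathfrak{gl}_n(\C)$, which has the same primitive quotients with trivial central character as $\mathfrak{sl}_n(\C)$. Weights are vectors $x\in\C^n$, on which $S_n$ acts by permuting coordinates. We set $\rho=(n,n-1,\dots,1)$ and $\alpha_i(x)=x_i-x_{i+1}$. Logarithms are natural unless a base is shown, and $0\log0=0$.

\section{Goldie ranks and parabolic category $\cO$}\label{s2}

In this section we recall how Goldie ranks are read off from characters. We then prove two properties of the resulting polynomials.

\subsection{Colourings}
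Let $\mu=(\mu_1,\dots,\mu_k)$ be a partition of $n$. A \emph{colouring of type $\mu$} is a decomposition $A=(A_1,\dots,A_k)$ of $\{1,\dots,n\}$ into disjoint sets with $|A_j|=\mu_j$. The points of $A_j$ have \emph{colour} $j$. Put
\[
D_A(x)=\prod_{j=1}^k\frac{\prod_{a<b,\;a,b\in A_j}(x_a-x_b)}{\prod_{1\leq a<b\leq\mu_j}(b-a)},
\qquad D(\mu)=\max_AD_A(\rho).
\]
Let $x^A$ be the vector which lists first the $x_a$ with $a\in A_1$, in the order of increasing $a$, then those with $a\in A_2$, and so on.

Let $\mathfrak{p}$ be the standard parabolic subalgebra with diagonal blocks of sizes $\mu_1,\dots,\mu_k$, and let $\mathfrak{u}^-$ be the opposite nilradical. The principal block $\cO_0^{\mathfrak{p}}$ of parabolic category $\cO$ contains the parabolic Verma modules $M_A$ of highest weight $\rho^A-\rho$ and their simple quotients $L_A$. In the Grothendieck group we have
\[
[L_B]=\sum_Ac_{BA}[M_A].
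\]
Here $c_{BB}=1$, and $c_{BA}\neq0$ implies $\rho^A\leq\rho^B$ in the usual order on weights. Define the homogeneous polynomial
\[
p_B=\sum_Ac_{BA}D_A .
\]

By Weyl's dimension formula, $M_A$ is free of rank $D_A(\rho)$ over the noetherian domain $U(\mathfrak{u}^-)$. Rank is additive, so $p_B(\rho)$ is the rank of $L_B$. In particular $0\leq p_B(\rho)\leq D_B(\rho)$. Moreover, $p_B(\rho)>0$ if and only if $L_B$ has Gelfand--Kirillov dimension $\dim\mathfrak{u}^-$.

\subsection{The Goldie rank formula}
The next statement combines Joseph's classification of primitive ideals in type $A$ with \cite[Theorem~1.6]{Br}; see also \cite{J2}. In \cite{Br} the modules $L_B$ of maximal Gelfand--Kirillov dimension are labelled by the permutations called minimal in their left cells.

\begin{theorem}[Joseph, Brundan]\label{thmJB}
If $B$ has type $\mu$ and $p_B(\rho)>0$, then $\Ann L_B$ has associated variety $\overline{\mathbb{O}}_\mu$ and Goldie rank $p_B(\rho)$. Every primitive ideal with trivial central character arises in this way from some $\mu$ and $B$.
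\end{theorem}

Consequently
\begin{equation}\label{eqGD}
G(\mu)=\max_Bp_B(\rho)\leq D(\mu).
\end{equation}

\subsection{Positivity}
The following fact is due to Joseph \cite{J3}. We include a proof in our notation.

\begin{lemma}\label{lempos}
The polynomial $p_B$ has non-negative coefficients when written in the variables $\alpha_1,\dots,\alpha_{n-1}$.
\end{lemma}

\begin{proof}
We may assume $p_B\neq0$. Let $L(w)$ be the simple module of highest weight $w\rho-\rho$. Define integers $a_{y,w}$ and a function $N_w$ by
\[
\operatorname{ch}L(w)\cdot\prod_{\alpha>0}(1-e^{-\alpha})=\sum_{y\in S_n}a_{y,w}e^{y\rho-\rho},
\qquad N_w(x,z)=\sum_{y\in S_n}a_{y,w}e^{\langle yx,z\rangle}.
\]
The Kazhdan--Lusztig character formula (\cite{KL}, \cite{BB}, \cite{BrKa}) gives $a_{y,w}=a_{y^{-1},w^{-1}}$. Hence $N_{w^{-1}}(x,z)=N_w(z,x)$.

Choose $w$ with $L(w)=L_B$. By Weyl's character formula for the Levi factor of $\mathfrak{p}$,
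\[
N_w(x,z)=\sum_Ac_{BA}\sum_{u\in S_{\mu_1}\times\dots\times S_{\mu_k}}\operatorname{sgn}(u)\,e^{\langle ux^A,z\rangle}.
\]
The term of lowest order in the Taylor series of the inner sum is $D_A(x)\pi(z)$, where $\pi$ is the product of the positive roots of the Levi factor. Every term of this series has the same degree in $x$ as in $z$. So the term of lowest order in $N_{w^{-1}}(\rho,z)=N_w(z,\rho)$ is $\pi(\rho)p_B(z)$, and $\pi(\rho)>0$.

On the other hand, $L(w^{-1})$ is cyclic over $U(\mathfrak{n}^-)$, where $\mathfrak{n}^-$ is the span of the negative root vectors. Pass to the associated graded module and then to an initial ideal. Up to a shift, $L(w^{-1})$ then has the character of a quotient of $S(\mathfrak{n}^-)$ by a monomial ideal. Such a quotient has a finite filtration whose subquotients are shifts of quotients by ideals generated by variables. Hence $N_{w^{-1}}(\rho,z)$ is a finite sum of functions
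\[
e^{\langle\xi,z\rangle}\prod_{\alpha\in S}\big(1-e^{-\alpha(z)}\big),
\]
with $\xi$ a weight and $S$ a set of positive roots. Its term of lowest order is the sum of the products $\prod_{\alpha\in S}\alpha(z)$ over the summands with $|S|$ minimal. The claim follows.
\end{proof}

\subsection{The size of the coefficients}
The next bound uses a standard resolution of Schubert varieties, of the kind considered in \cite{GM}.

\begin{lemma}\label{lemsize}
If $\mu$ has at most $k$ parts, then $\sum_A|c_{BA}|\leq n^{kn}$ for every $B$.
\end{lemma}

\begin{proof}
The category $\cO_0^{\mathfrak{p}}$ is equivalent to the category of Schubert constructible perverse sheaves on a variety of partial flags $U_1\subset\dots\subset U_k=\C^n$; see \cite[Section~3.5]{BGS}. The modules $M_A$ correspond to the standard sheaves. The module $L_B$ corresponds to the intersection complex of a Schubert variety $X$. By parity vanishing, the $|c_{BA}|$ are the total dimensions of its stalks along the Schubert cells, and their sum is $\dim IH^*(X)$.

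The variety $X$ is the closure of a cell $\{U_\bullet:\dim(U_i\cap\C^j)=r_{ij}\text{ for all }i,j\}$. Let $Z$ be the variety of arrays of subspaces $(U_{ij})$, $1\leq i\leq k$, $0\leq j\leq n$, such that
\[
\dim U_{ij}=r_{ij},\qquad U_{kj}=\C^j,\qquad U_{i,j-1}\subset U_{ij}\subset U_{i+1,j}.
\]
Choose these subspaces for increasing $j$ and, for each $j$, for decreasing $i$. Since $r_{ij}-r_{i,j-1}\in\{0,1\}$, this presents $Z$ as a tower of at most $kn$ projective bundles with fibres of dimension less than $n$. Thus $Z$ is smooth, projective and irreducible, and $\dim H^*(Z)\leq n^{kn}$.

We have $U_{ij}\subset U_{in}\cap\C^j$ on $Z$. Equality for all $i,j$ holds on a non-empty open subset, which the map $(U_{ij})\mapsto(U_{in})_i$ identifies with our cell. So $Z$ is a resolution of $X$. By the decomposition theorem \cite{BBD}, $IH^*(X)$ is a direct summand of $H^*(Z)$.
\end{proof}

\subsection{$\mathfrak{gl}_4$-example}\label{sexample}
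Let $\mu=(2,2)$ and name a colouring by the set $A_1$. The module $M_{34}$ is simple, and $[L_{24}]=[M_{24}]-[M_{34}]$. Hence
\begin{align*}
p_{34}&=(x_3-x_4)(x_1-x_2)=\alpha_1\alpha_3,\\
p_{24}&=(x_2-x_4)(x_1-x_3)-p_{34}=\alpha_2(\alpha_1+\alpha_2+\alpha_3).
\end{align*}
The corresponding Goldie ranks are $1$ and $3$, whereas $D_{24}(\rho)=4$. The polynomials $p_{24}$ and $D_{24}$ have the same average over $S_2\times S_2$. Section~\ref{s4} rests on the general form of this observation.

\section{An extremal problem for Weyl dimensions}\label{s3}

In this section we express $D_A(\rho)$ in terms of logarithmic energy and study the colourings for which it is largest.

\subsection{Logarithmic energy}
Let $\lambda$ be Lebesgue measure on $[0,1]$. For a signed measure $\sigma$ on $[0,1]$ with bounded density put $E(\sigma)=\iint\log|s-t|\,d\sigma(s)\,d\sigma(t)$. Lebesgue measure on an interval of length $m$ has energy $m^2(\log m-\frac32)$, which explains the second term in \eqref{eqPhi}. We use two classical inequalities.
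\begin{enumerate}
\item[(E1)] If $\sigma$ has total mass $m$, then $E(\sigma)\leq-m^2\log4$. If $m=0$ and $\sigma\neq0$, then $E(\sigma)<0$.
\item[(E2)] If $\nu\geq0$ has mass $m>0$ and $v=\frac1m\int(t-\frac12)^2d\nu(t)$, then $E(\nu)\leq m^2(\frac12\log v-\frac14)$.
\end{enumerate}
The first follows from \cite[Lemma~I.1.8]{ST}, since the equilibrium measure $\omega$ of $[0,1]$ satisfies $\int\log|s-t|\,d\omega(s)=-\log4$ on $[0,1]$. The second says that the semicircle law maximizes $E$ for a given second moment; see \cite[Section~5.3]{HP}.

Let $\cM$ be the set of measures $\nu$ with $0\leq\nu\leq\lambda$. It is weakly compact. The functions $E$ and $\Phi$ are weakly continuous on $\cM$, because the kernel $\log|s-t|$ is square integrable. In particular the maximum defining $F$ exists.

For $S\subset\{1,\dots,n\}$ let $\lambda_S\in\cM$ be the restriction of $\lambda$ to $\bigcup_{a\in S}[\frac{a-1}{n},\frac an]$. Every colouring $A$ gives a decomposition $\lambda=\sum_j\lambda_{A_j}$.

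\begin{lemma}\label{lemdiscrete}
For every colouring $A$ we have
\[
0\leq\frac{n^2}{2}\sum_j\Phi(\lambda_{A_j})-\log D_A(\rho)\leq n.
\]
\end{lemma}

\begin{proof}
For $d\geq1$ put
\[
\eta(d)=\log d-\int_0^1\!\!\int_0^1\log(d+s-t)\,ds\,dt
=-\frac12\int_0^1\!\!\int_0^1\log\Big(1-\frac{(s-t)^2}{d^2}\Big)ds\,dt.
\]
This function is positive and decreasing. Convexity of $-\log(1-z)$ gives $\eta(d)\leq\eta(1)/d^2$, and $\eta(1)=\frac32-\log4<\frac18$. Hence $\sum_{d\geq1}\eta(d)<1$.

Let $S=\{a_1<\dots<a_r\}$. We have $\Phi(\lambda_S)=E(\lambda_S)-E(\lambda_{\{1,\dots,r\}})$. Expand both energies over pairs of intervals of length $1/n$. The diagonal terms and the multiples of $\log n$ cancel, and we obtain
\[
\frac{n^2}{2}\Phi(\lambda_S)-\sum_{i<j}\log\frac{a_j-a_i}{j-i}=\sum_{i<j}\big(\eta(j-i)-\eta(a_j-a_i)\big).
\]
As $a_j-a_i\geq j-i$, the right hand side lies between $0$ and $r$. Now sum over the colours.
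\end{proof}

\subsection{Three colours are optimal}

\begin{proposition}\label{propthree}
Let $\lambda=\sum_j\nu_j$ be a finite decomposition with $\nu_j\in\cM$, and let $m_1\geq m_2\geq\cdots$ be the masses.
\begin{enumerate}[(i)]
\item We have $\sum_j\Phi(\nu_j)\leq\frac13\log3$.
\item If $\sum_j\Phi(\nu_j)\to\frac13\log3$ along a sequence of such decompositions, then $m_1$, $m_2$ and $m_3$ tend to $\frac13$.
\end{enumerate}
\end{proposition}

For the proof we compare $\Phi$ with a linear functional. Put
\[
u(t)=\int_0^1\log|s-t|\,ds=t\log t+(1-t)\log(1-t)-1,
\]
so that $\int u\,d\lambda=E(\lambda)=-\frac32$. Further set
\[
V=\tfrac23(u+1+\log3),\qquad\Psi(\nu)=\int V\,d\nu-\Phi(\nu),\qquad\gamma=\frac{\log3-1}{9}=0.01095\ldots
\]
Since $\int V\,d\lambda=\frac23\log3-\frac13$, every decomposition of $\lambda$ satisfies
\begin{equation}\label{eqdefect}
\tfrac13\log3-\sum_j\Phi(\nu_j)=\sum_j\Psi(\nu_j)-3\gamma.
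\end{equation}
We estimate $\Psi$ separately for large and for small masses.

\begin{lemma}\label{lemlarge}
If $\nu\in\cM$ has mass $m\geq\frac18$, then
\[
\Psi(\nu)\geq\psi(m):=\tfrac23(1+\log3)m+(m-\tfrac13)^2\log4-\tfrac16+m^2(\log m-\tfrac32).
\]
On $[\frac18,1]$ we have $\psi(m)\geq\gamma$, with equality only at $m=\frac13$, and also $\psi(m)\geq\frac1{10}(m-\frac13)$.
\end{lemma}

\begin{proof}
We have $E(\nu)=E(\nu-\frac13\lambda)+\frac23\int u\,d\nu+\frac16$. Applying (E1) to $\nu-\frac13\lambda$ gives $\Psi(\nu)\geq\psi(m)$. A direct calculation shows
\[
\psi(\tfrac13)=\gamma,\qquad\psi'(\tfrac13)=0,\qquad\psi''(m)=2\log(4m).
\]
So $\psi$ is strictly convex on $[\frac14,1]$, with minimum $\gamma$ at $\frac13$. It is concave on $[\frac18,\frac14]$. Since $\psi(\frac14)>\gamma$ and $\psi(\frac18)=0.0124\ldots>\gamma$, it exceeds $\gamma$ on that interval.

The last inequality is now clear for $m\leq\frac13$. For $m\geq\frac13$ we have $\psi''\geq2\log\frac43$, and hence
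\[
\psi(m)\geq\gamma+(m-\tfrac13)^2\log\tfrac43\geq2\sqrt{\gamma\log\tfrac43}\;(m-\tfrac13).
\]
The coefficient on the right is $0.112\ldots>\frac1{10}$.
\end{proof}

\begin{lemma}\label{lemsmall}
If $\nu\in\cM$ has mass $m\leq\frac18$, then $\Psi(\nu)\geq\frac1{10}m$.
\end{lemma}

\begin{proof}
We may assume $m>0$. From $u''\geq4$ and $u'(\frac12)=0$ we get $V(t)\geq\frac23\log\frac32+\frac43(t-\frac12)^2$. With $v$ as in (E2), it follows that
\[
\Psi(\nu)\geq\tfrac23m\log\tfrac32+\tfrac43mv-m^2(\tfrac12\log v-\tfrac14)+m^2(\log m-\tfrac32).
\]
The right hand side is smallest for $v=3m/8$. Therefore
\[
\frac{\Psi(\nu)}{m}\geq\frac23\log\frac32-\frac m2\Big(\log\frac{3}{8m}+\frac32\Big).
\]
This bound is decreasing on $(0,\frac18]$, and its value at $\frac18$ is $0.107\ldots$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propthree}]
Let $q$ be the number of masses which exceed $\frac18$. If $q\leq2$, the two lemmas give
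\[
\sum_j\Psi(\nu_j)\geq\frac1{10}-\frac q{30}\geq\frac1{30}>3\gamma,
\]
because $\log3<1.1$. If $q\geq3$, they give $\sum_j\Psi(\nu_j)\geq\psi(m_1)+\psi(m_2)+\psi(m_3)\geq3\gamma$. By \eqref{eqdefect} this proves (i).

In the situation of (ii) we have $\sum_j\Psi(\nu_j)\to3\gamma$. Thus eventually $q\geq3$, and $\psi(m_j)\to\gamma$ for $j=1,2,3$. Now (ii) follows from Lemma~\ref{lemlarge} and the continuity of $\psi$.
\end{proof}

\subsection{Prescribed masses}
The following lemma is needed only for Theorem~\ref{thmIII}. Its proof uses the constrained equilibrium measures of \cite{Ra} and \cite{DS}.

\begin{lemma}\label{lemnested}
Let $m_1\geq\dots\geq m_k$, and let $\nu_1,\dots,\nu_k$ attain the maximum $F(m_1,\dots,m_k)$. Then $\nu_1\geq\dots\geq\nu_k$.
\end{lemma}

\begin{proof}
Fix $i<j$ and put $\sigma=\nu_i+\nu_j$, $\tau=\nu_i-\nu_j$ and $m=m_i-m_j$. We have $2E(\nu_i)+2E(\nu_j)=E(\sigma)+E(\tau)$. So $\tau$ maximizes $E$ among the signed measures of mass $m$ between $-\sigma$ and $\sigma$. If $m=0$, then $\tau=0$ by (E1).

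Assume $m>0$. Let $\tau_0$ maximize $E$ among the measures of mass $m$ between $0$ and $\sigma$. Its potential $h(z)=\int\log|z-t|\,d\tau_0(t)$ is continuous on $\C$. Let $c$ be the minimum of $h$ on the support of $\tau_0$. Off this support $h$ is harmonic, and $h\to+\infty$ at infinity. Hence $h\geq c$ everywhere.

We claim that $h=c$ on the support of $\sigma-\tau_0$. Otherwise this support contains a point where $h>c$. Move a small amount $\epsilon$ of the mass of $\tau_0$ from a neighbourhood of a point where $h=c$ to a neighbourhood of that point, staying below $\sigma$. This increases $E$ by a positive multiple of $\epsilon$, up to $O(\epsilon^2)$, contrary to the choice of $\tau_0$. The claim follows, and with it
\begin{align*}
0\leq E(\tau)-E(\tau_0)&=E(\tau-\tau_0)+2\int(h-c)\,d(\tau-\tau_0)\\
&\leq E(\tau-\tau_0)+2\int(h-c)\,d(\sigma-\tau_0)=E(\tau-\tau_0).
\end{align*}
By (E1) we conclude that $\tau=\tau_0\geq0$.
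\end{proof}

\section{From parabolic Verma modules to simple modules}\label{s4}

In this section we prove a partial converse of \eqref{eqGD}. Throughout, $\mu$ is a partition of $n$ with at most $k$ parts.

\subsection{Transversal colourings}
A \emph{row decomposition} for $\mu$ is a decomposition $J$ of $\{1,\dots,n\}$ into intervals, called \emph{rows}, whose lengths are the parts of the conjugate partition $\mu'$ in any order. These lengths are at most $k$. Let $W_J\subset S_n$ be the subgroup which preserves each row, so that $|W_J|\leq k^n$. A colouring of type $\mu$ is \emph{transversal} if no row contains two points of the same colour.

\begin{lemma}\label{lemaverage}
For every row decomposition $J$ there is a colouring $B$ of type $\mu$ such that
\[
\sum_{w\in W_J}p_B(wx)=\sum_{A\ \mathrm{transversal}}D_A(x).
\]
\end{lemma}

\begin{proof}
In a transversal colouring, a row of length $s$ has at most $\min(s,j)$ points of colour at most $j$. The sum of these bounds over all rows is $\mu_1+\dots+\mu_j$, so each of them is attained. Thus the transversal colourings are exactly those in which every row of length $s$ carries the colours $1,\dots,s$. The group $W_J$ permutes them simply transitively.

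Elements of $W_J$ preserve the relative order of points in different rows. Hence $W_J$ permutes the polynomials $D_A$ with $A$ transversal, and no signs occur. If $A$ is not transversal, then $D_A$ changes sign under some transposition in $W_J$, so $\sum_{w\in W_J}D_A(wx)=0$.

Choose a transversal $B$ such that $\rho^B$ is minimal among the weights of transversal colourings. Then $A=B$ is the only transversal colouring with $c_{BA}\neq0$. Therefore $\sum_wp_B(wx)=\sum_wD_B(wx)$, which is the required sum.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{proplower}
Let $A^\circ$ be a transversal colouring for some row decomposition, and put $d=\log D(\mu)-\log D_{A^\circ}(\rho)$. Then for all $0<\varepsilon<1$
\[
\log G(\mu)\geq\log D(\mu)-k\varepsilon n^2-\big(d+6kn(1+\log n)\big)\log_2(2/\varepsilon).
\]
\end{proposition}

\begin{proof}
Take $B$ from Lemma~\ref{lemaverage} and evaluate at $x=\rho$. All the numbers $D_A(\rho)$ are positive, so there is $w\in W_J$ with $p_B(w\rho)\geq k^{-n}D_{A^\circ}(\rho)$. Every coordinate of $\delta=w\rho-\rho$ has absolute value less than $k$. Consider the polynomial
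\[
f(t)=p_B(\rho+t\delta)/D(\mu),\qquad t\in\C,
\]
and let $M(r)$ be the maximum of $|f|$ on the circle $|t|=r$. We estimate $M$ at three radii.

First, the choice of $w$ gives
\begin{equation}\label{eqM1}
\log M(1)\geq\log f(1)\geq-d-kn.
\end{equation}

Next let $|t|=2$ and $x=\rho+t\delta$. For $a<b$ we have $|x_a-x_b|\leq b-a+4k$. Thus every colouring $A$ of type $\mu$ satisfies
\[
|D_A(x)|\leq D_A(\rho)\prod_{1\leq a<b\leq n}\Big(1+\frac{4k}{b-a}\Big)\leq D(\mu)\,e^{4kn(1+\log n)}.
\]
Together with Lemma~\ref{lemsize} this yields
\begin{equation}\label{eqM2}
\log M(2)\leq5kn(1+\log n).
\end{equation}

Finally let $|t|=\varepsilon$. Then $|\alpha_i(\rho+t\delta)|\leq1+2k\varepsilon$, whereas $\alpha_i(\rho)=1$. By Lemma~\ref{lempos}, $p_B$ has non-negative coefficients in the $\alpha_i$. Its degree is at most $n^2/2$. Using \eqref{eqGD} we get
\begin{equation}\label{eqM3}
M(\varepsilon)\leq e^{k\varepsilon n^2}p_B(\rho)/D(\mu)\leq e^{k\varepsilon n^2}G(\mu)/D(\mu).
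\end{equation}

By Hadamard's three circles theorem, $\log M(r)$ is a convex function of $\log r$. With $\theta=1/\log_2(2/\varepsilon)$ this means
\[
\log M(1)\leq\theta\log M(\varepsilon)+(1-\theta)\log M(2).
\]
From \eqref{eqM1} and \eqref{eqM2} we obtain $\theta\log M(\varepsilon)\geq-d-6kn(1+\log n)$. Now apply \eqref{eqM3}.
\end{proof}

\section{The growth of Goldie ranks: main results}\label{s5}

We now combine the estimates of the two previous sections.

\subsection{All nilpotent orbits}

\begin{proof}[Proof of Theorem~\ref{thmI}]
By Lemma~\ref{lemdiscrete} and Proposition~\ref{propthree}(i), we have $D(\mu)\leq3^{n^2/6}$ for every partition $\mu$ of $n$. The upper bound follows from \eqref{eqGD}.

For the lower bound we may assume $n\geq3$. Let $A^\circ_j$, for $j=1,2,3$, be the set of points congruent to $j$ modulo $3$, and let $\mu$ be the type of $A^\circ$. This colouring is transversal for the rows $\{1,2,3\},\{4,5,6\},\dots$, of which the last may be shorter. We have
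\[
D_{A^\circ}(\rho)=3^{\sum_j\binom{\mu_j}{2}}\geq3^{\,n^2/6-n/2}.
\]
So Proposition~\ref{proplower} applies with $k=3$ and $d\leq n$. Taking $\varepsilon=1/n$ gives
\[
\log G(n)\geq\log G(\mu)\geq\tfrac16n^2\log3-O(n\log^2n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmII}]
Write $I_n=\Ann L_B$ as in Theorem~\ref{thmJB}, with $B$ of type $\mu$. By Lemma~\ref{lemdiscrete},
\[
\log\rk(I_n)\leq\log D_B(\rho)\leq\frac{n^2}{2}\sum_j\Phi(\lambda_{B_j}).
\]
The hypothesis and Proposition~\ref{propthree} show that $\mu_j=n/3+o(n)$ for $j=1,2,3$. Hence $\mu_4=o(n)$. The orbit $\mathbb{O}_\mu$ has $\mu_3-\mu_4$ Jordan blocks of size three.
\end{proof}

\subsection{Orbits with a limit shape}

\begin{proof}[Proof of Theorem~\ref{thmIII}]
Abbreviate $F=F(m_1,\dots,m_k)$. Choose colourings which attain $D(\mu^{(n)})$. Any weak limit point of the associated decompositions of $\lambda$ has masses $m_1,\dots,m_k$. By Lemma~\ref{lemdiscrete}, the compactness of $\cM$ and the continuity of $\Phi$,
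\begin{equation}\label{eqlimsup}
\limsup_{n\to\infty}n^{-2}\log D(\mu^{(n)})\leq F/2.
\end{equation}
In view of \eqref{eqGD}, this is the required upper bound.

For the lower bound let $\nu_1,\dots,\nu_k$ attain $F$, and set $\nu_{k+1}=0$. By Lemma~\ref{lemnested}, the measures $\beta_s=\nu_s-\nu_{s+1}$ are non-negative. They satisfy $\sum_ss\beta_s=\lambda$.

A row decomposition for $\mu^{(n)}$ has $\mu^{(n)}_s-\mu^{(n)}_{s+1}$ rows of length $s$. Divided by $n$, this number tends to the mass of $\beta_s$. We can therefore give these rows labels in $[0,1]$ so that $1/n$ times the counting measure of the labels tends weakly to $\beta_s$. Arrange all rows in the order of increasing labels, breaking ties arbitrarily. Since $\sum_ss\beta_s=\lambda$, a row with label $t$ then lies at position $nt+o(n)$, uniformly in $t$.

Let $A^{(n)}$ be a transversal colouring for this row decomposition. The colour $j$ occurs exactly once in each row of length at least $j$, and nowhere else. Hence $\lambda_{A^{(n)}_j}$ tends weakly to $\sum_{s\geq j}\beta_s=\nu_j$. By Lemma~\ref{lemdiscrete},
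\[
n^{-2}\log D_{A^{(n)}}(\rho)\to F/2.
\]
Together with \eqref{eqlimsup}, this shows that $n^{-2}\log D(\mu^{(n)})\to F/2$ and that Proposition~\ref{proplower} applies with $d=o(n^2)$. For each fixed $\varepsilon$ we obtain
\[
\liminf_{n\to\infty}n^{-2}\log G(\mu^{(n)})\geq F/2-k\varepsilon.
\]
Letting $\varepsilon\to0$ proves the formula for the limit.

If all $m_j$ equal $1/k$, then Lemma~\ref{lemnested} forces $\nu_j=\lamb da/k$ for all $j$. Hence $F=k\,\Phi(\lambda/k)=(\log k)/k$.
\end{proof}

\begin{remark}[Finite $W$-algebras]
In type $A$ the dimension of a finite-dimensional simple module over a finite $W$-algebra equals the Goldie rank of the corresponding primitive ideal (\cite{Pr}, \cite{Br}). So our theorems also determine the growth of the largest such module with trivial central character.
\end{remark}

\begin{remark}[Other types]
The optimal colouring corresponds to the subsystem of roots whose height is divisible by three. This suggests that the largest Goldie rank is $3^{N/3+o(N)}$ in all classical types, where $N$ is the number of positive roots. We have not proved this in types $B$, $C$ and $D$. Our upper bound depends on Theorem~\ref{thmJB}, and hence on the fact that every nilpotent orbit in type $A$ is a Richardson orbit.
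\end{remark}

\end{document}
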